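\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[hmargin=30mm,vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Hf}{\mathcal H_{\rm fin}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large\textbf{Effective dynamics at all times in the one-vertex model\\ of quantum-reduced loop gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\begin{abstract}
\noindent We prove that semiclassical states in the one-vertex model of quantum-reduced loop gravity follow the effective dynamics from the infinite past, through the bounce, to the infinite future. Both the Euclidean and the Lorentzian Hamiltonian are essentially self-adjoint, so no cutoff on the spins is needed. A coherent state describing an expanding or contracting universe with spin $j_0$ stays within $O(j_0^{-1/2})$ of an explicit wave packet, uniformly in time. The expectation values of the holonomies, and in the Euclidean model also that of the volume, have their effective values up to $O(1/j_0)$. The Euclidean fluctuations are found in closed form. The bounce amplifies the anisotropies, whose widths in the far past and future obey a sharp uncertainty relation. This amplification is unchanged if the Tikhonov inverse volume is replaced with a regularization of Thiemann's type.
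\end{abstract}

\section{Introduction}

Many physical predictions of loop quantum gravity are obtained from effective dynamics, in which the evolution of a semiclassical state is replaced with a Hamiltonian flow on a classical phase space. For graph-preserving Hamiltonians, the validity of this replacement has been formulated as a conjecture \cite{DLP}. It is supported by Ehrenfest theorems for coherent states \cite{TW} and by the coherent state path integral \cite{HL}. These arguments do not control the error over long times, although cosmology requires following a state far away from the bounce.

The one-vertex model \cite{M25} of quantum-reduced loop gravity \cite{AC} is a setting in which the question can be examined directly. M\"akinen \cite{M26} evolved isotropic coherent states in this model numerically, with the spins cut off at $j_{\max}=200$. He found good agreement with the effective dynamics in most examples, until the state reached the cutoff. In the Lorentzian model, which includes the curvature operator of \cite{LM}, the cutoff was reached before or just after the bounce. Some Euclidean states also left the effective trajectory while still far from the cutoff, and the Tikhonov regularization of the inverse volume was suggested as a possible cause. Later work has studied the Lorentzian effective Hamiltonian as a heuristic proposal \cite{M26b}, and the states near the kernel of the truncated operator \cite{MSS}.

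Our aim in this article is to prove the agreement without a cutoff and without a restriction on the time interval. We show that the cutoff can be removed (Theorem~\ref{thm:sa}), and that in both models the quantum dynamics follows the effective dynamics with an error which is uniform in time (Theorems~\ref{thm:main} and \ref{thm:vol}). We then determine the growth of fluctuations across the Euclidean bounce exactly (Theorem~\ref{thm:fl}). To our knowledge, none of these statements has been established before.

Our method builds on the Gaussian wave packets of Hepp and Hagedorn \cite{Hepp,Hag}. Estimates for such packets generally deteriorate with time, though they can be made uniform for Schr\"odinger operators with short-range potentials \cite{Hag,HJ}. Here we have a non-separable difference operator with unbounded coefficients, and the cubic terms neglected by an ordinary Gaussian packet do not decay. The essential step is to remove these terms by an explicit non-quadratic phase, in the spirit of Dollard's treatment of long-range scattering \cite{Dol}.

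The article proceeds as follows. In section~\ref{sec:model} we define the model and remove the cutoff. In section~\ref{sec:evol} we introduce the initial states and the effective dynamics, and construct the wave packet. The results on time evolution are stated and proved in section~\ref{sec:results}. Section~\ref{sec:remark} concerns other choices of the Hamiltonian, and section~\ref{sec:concl} contains our conclusions.

\section{The one-vertex model}
\label{sec:model}

\subsection{States and kinematical operators}

The graph of the model has three closed edges, labeled by $a=1,2,3$, which meet at a six-valent vertex. As in \cite{M26}, we work in the sector of positive integer spins, $\Hs=\ell^2(\mathbb N^3)$ with $\mathbb N=\{1,2,\dots\}$. The finitely supported wave functions $\psi(j)$ form the subspace $\Hf$. The fluxes $\hat p_a$ and the volume $\hat v$ act as multiplication by $j_a$ and $v(j)=\sqrt{j_1j_2j_3}$. The symmetric holonomy operators are
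\begin{equation}
(\hat c_a\psi)(j)=\frac{\psi(j-e_a)+\psi(j+e_a)}{2},\qquad
(\hat s_a\psi)(j)=\frac{\psi(j-e_a)-\psi(j+e_a)}{2i},
\end{equation}
where $e_a$ are the unit vectors and $\psi=0$ outside $\mathbb N^3$.

Throughout the article $C$ denotes a constant whose value may change from line to line. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants, and $\br\tau=1+|\tau|$.

\subsection{Dynamics and the physical Hamiltonian operator}

With $\hat X_a=\hat v/\hat p_a$ and $\hat Y_a=\hat p_a^2/\hat v$, define
\begin{equation}
\hat D=\hat D_E+g\sum_a\hat B_a^2,\qquad
\hat D_E=\sum_{\rm cycl.}\hat X_3^{1/2}\hat s_1\hat s_2\hat X_3^{1/2},\qquad
\hat B_a=\hat Y_a^{1/4}(1-\hat c_a)\hat Y_a^{1/4}.
\label{eq:D}
\end{equation}
The Euclidean Hamiltonian of \cite{M26} is $-\hat D$ with $g=0$. The Lorentzian one is $-\hat D/\beta^2$ with $g=4(1+\beta^2)$, where $\beta$ is the Barbero--Immirzi parameter. We absorb the factor $1/\beta^2$ into the dust time $T$, so that in both cases $\psi(T)=e^{i\hat DT}\psi_0$.

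The classical function corresponding to $\hat D$ is
\begin{equation}
D(p,c)=\frac1{v(p)}\Bigl[\sum_{a<b}p_ap_b\sin c_a\sin c_b+g\sum_ap_a^2(1-\cos c_a)^2\Bigr]=\sum_kd_k(p)e^{ik\cdot c}.
\label{eq:symbol}
\end{equation}
The sum over $k\in\mathbb Z^3$ is finite, and the coefficients $d_k=d_{-k}$ are real and homogeneous of degree $1/2$. For large spins with bounded ratios $j_a/j_b$, the matrix elements of $\hat D$ satisfy
\begin{equation}
D_{j,j+k}=d_k(j+k/2)+O(|j|^{-3/2}).
\label{eq:adm}
\end{equation}
For $\hat D_E$ this follows by expanding $\sqrt{X_a(j)X_a(j+k)}$ around the midpoint. The matrix element of $\hat B_a^2$ is a sum over intermediate points $j+m$. Its term of first order in the same expansion is proportional to $m-k/2$, and cancels under $m\to k-m$.

We call a self-adjoint operator \emph{admissible} if its domain contains $\Hf$, and its matrix has finite range and satisfies \eqref{eq:adm}.

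\subsection{Removal of the cutoff}

The operator $\hat D$ has matrix elements as large as $|j|^{3/2}$, and its two parts have different signs in general. It is therefore not evident that it determines a unique evolution. We use an energy estimate of the kind familiar from Sears-type theorems for Schr\"odinger operators \cite{BMS}.

\begin{theorem}
\label{thm:sa}
For every $g\ge0$ the operator $\hat D$ is essentially self-adjoint on $\Hf$. If $\Pi$ is the projection onto spins $j_a\le j_{\max}$, then $e^{i\Pi\hat D\Pi T}\to e^{i\hat DT}$ strongly as $j_{\max}\to\infty$.
\end{theorem}

\begin{proof}
Let $\psi\in\Hs$ solve the difference equation $\hat D\psi=\pm i\psi$. We must show that $\psi=0$. Put $n=j_1+j_2+j_3$ and $\chi_R=\chi(n/R)$, where $R\ge1$ and the real smooth function $\chi$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The following facts will be used.
\begin{itemize}
\item A matrix of finite range with bounded entries is a bounded operator.
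\item Between points connected by $\hat D$, each spin changes by a bounded factor, and $\chi_R$ changes by at most $C/n$.
\item The entries of $\hat D_E$ are $O(\min(v,n))$, because $X_a\le\min(v,n)$. Those of $\hat B_a$ are $O(j_a/\sqrt v)$, and $\hat B_a$ shifts only $j_a$.
\end{itemize}
The weight $w=\chi_Rv^{-1/2}$ changes by $O(j_a^{-1}v^{-1/2})$ under a shift of $j_a$. Hence $w^2\hat D_E$, $[\hat B_a,w]$ and $[w,[w,\hat B_a^2]]$ are bounded uniformly in $R$. Since $w$ has finite support, we may write
\begin{equation}
0=\re\br{w^2\psi,\hat D\psi}=\re\br{\psi,w^2\hat D_E\psi}+g\sum_a\Bigl(\|\hat B_aw\psi\|^2+\tfrac12\br{\psi,[w,[w,\hat B_a^2]]\psi}\Bigr).
\end{equation}
If $g>0$, it follows that $\|w\hat B_a\psi\|\le C\|\psi\|$. Letting $R\to\infty$, we find $\hat v^{-1/2}\hat B_a\psi\in\Hs$. Next, taking the imaginary part of $\br{\chi_R\psi,\hat D\psi}$ gives
\begin{equation}
\pm\br{\chi_R\psi,\psi}=\frac1{2i}\br{\psi,[\chi_R,\hat D_E]\psi}+g\sum_a\im\br{\hat v^{1/2}[\hat B_a,\chi_R]\psi,\ \hat v^{-1/2}\hat B_a\psi}.
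\end{equation}
The operators $[\chi_R,\hat D_E]$ and $\hat v^{1/2}[\hat B_a,\chi_R]$ are bounded uniformly in $R$. They annihilate any given element of $\Hf$ once $R$ is large, and so they tend strongly to zero. Thus $\psi=0$.

Finally, $\Pi\hat D\Pi\to\hat D$ on the core $\Hf$. Convergence on a common core implies strong convergence of the resolvents, and hence of the unitary groups \cite[Theorems VIII.25 and VIII.21]{RS}.
\end{proof}

\section{Time evolution of semiclassical states}
\label{sec:evol}

\subsection{The choice of initial states}

We consider the normalized coherent states
\begin{equation}
\psi_0(j)=\mathcal N\prod_a\sqrt{2j_a+1}\,\exp\Bigl(-\frac{\lambda}{2j_0}(j_a-j_0)^2-ic_0j_a\Bigr),\qquad\re\lambda>0,
\label{eq:psi0}
\end{equation}
with $\mathcal N>0$. The main examples of \cite{M26} have $\lambda=1/2$, while complex values of $\lambda$ describe general squeezing. We keep $c_0$, $\lambda$ and $g$ fixed and let $j_0$ be large. The natural variables are
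\begin{equation}
h=1/j_0,\qquad x=hj,\qquad\tau=T/\sqrt{j_0},
\end{equation}
in which the Schr\"odinger equation reads $\partial_\tau\psi=ih^{-1/2}\hat D\psi$. Constants may depend on $c_0$, $\lambda$ and $g$, but not on $h$ or $\tau$.

\subsection{Effective dynamics}

The effective equations are $\dot x_a=\partial D/\partial c_a$ and $\dot c_a=-\partial D/\partial x_a$, where $D=D(x,c)$ and the dot denotes $d/d\tau$. On isotropic data $x_a=\rho$, $c_a=\bar c$ we have
\begin{equation}
D=3\sqrt\rho\,f(\bar c),\qquad f(c)=\sin^2c+g(1-\cos c)^2.
\end{equation}
Up to the factor $-1/\beta^2$, this is the effective Hamiltonian proposed in \cite{M25,M26,M26b}, at $\mu=1$. We assume that $\varepsilon=f(c_0)\ne0$, which excludes only static universes. The solution with $\rho(0)=1$ and $\bar c(0)=c_0$ is given by
\begin{equation}
\rho=\frac{\varepsilon^2}{f(\bar c)^2},\qquad\tau=2\varepsilon\int_{\bar c}^{c_0}\frac{dc}{f(c)^2}.
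\label{eq:traj}
\end{equation}
It exists for all $\tau$ and has a single bounce, at $\bar c=\pi/2$ modulo $\pi$ in the Euclidean model and at $\bar c=\pi$ modulo $2\pi$ in the Lorentzian model. We write $p_{\rm eff}=j_0\rho$ and $v_{\rm eff}=p_{\rm eff}^{3/2}$. (Starting from $j_0+1/2$, as in \cite{M26}, changes these by a uniform relative amount $O(1/j_0)$.)

Two symmetries reduce the number of cases. Complex conjugation sends $(T,c_0,\lambda)$ to $(-T,-c_0,\bar\lambda)$. For $g=0$, the unitary operator $(-1)^{j_1+j_2+j_3}$ shifts $c_0$ by $\pi$. Both preserve $\hat D$ and the class of admissible operators. In the constructions and estimates below we may therefore assume $\tau\ge0$, with $0<c_0<\pi$ if $g=0$ and $0<c_0<2\pi$ if $g>0$.

Then $\bar c\to0$ as $\tau\to\infty$. Using $f(c)=c^2+\kappa c^4+O(c^6)$, where $\kappa=g/4-1/3$, we obtain from \eqref{eq:traj}
\begin{equation}
\tau=\frac{2\varepsilon}{3\bar c^3}\bigl(1-6\kappa\bar c^2+O(\bar c^3)\bigr),\qquad
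\sqrt\rho=\frac{\varepsilon}{\bar c^2}\bigl(1-\kappa\bar c^2+O(\bar c^4)\bigr).
\end{equation}
Consequently $\rho\asymp\br\tau^{4/3}$ and $\bar c\asymp\br\tau^{-1/3}$, and at late times
\begin{equation}
\frac{\dot\rho}{\rho}=\frac{ff'}{\varepsilon}=\frac4{3\tau}+O(\tau^{-5/3}),\qquad
\frac{2\sqrt\rho}{3\tau}=\bar c+5\kappa\bar c^3+O(\bar c^4).
\label{eq:asym}
\end{equation}

\subsection{Comoving canonical coordinates}

Given a real function $W(\tau,x)$, the generating function $W+\sum_a\eta_a\ln(x_a/\rho)$ defines the canonical coordinates
\begin{equation}
\xi_a=\ln(x_a/\rho),\qquad\eta_a=x_a(c_a-\partial_aW).
\label{eq:xi}
\end{equation}
Their motion is generated by
\begin{equation}
K(\tau,\xi,\eta)=\partial_\tau W+D\Bigl(x,\nabla W+\frac\eta x\Bigr)-\frac{\dot\rho}\rho\sum_a\eta_a,
\label{eq:K}
\end{equation}
where $\partial_\tau$ is taken at fixed $x$, and $\eta/x$ has the components $\eta_a/x_a$. The key to our results is that $K$ can be made integrable in time.

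\begin{lemma}
\label{lem:K}
There is a real smooth $W$, with $W(0,x)=c_0\sum_a(1+\xi_a)$, such that $W$ and $K$ are entire in $\xi$ and $\eta$, and the following properties hold.
\begin{enumerate}
\item[(i)] The effective trajectory is $\xi=\eta=0$, and $K$ vanishes there together with its first derivatives in $(\xi,\eta)$.
\item[(ii)] On bounded sets of complex $(\xi,\eta)$, the function $K$ and each of its derivatives in $(\xi,\eta)$ are $O(\br\tau^{-4/3})$, and $\partial_x^mW=O(\br\tau\rho^{-m})$ for $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $v=v(x)$, define
\begin{equation}
S=S_0+S_1,\qquad S_0=\frac{4v}{3\tau},\qquad S_1=-\frac{16\kappa}{27}\frac{v^3}{\tau^3}\sum_a\frac1{x_a^2}.
\label{eq:S}
\end{equation}
Let $W_0=\theta(\tau)S$, where $\theta$ is smooth, vanishes for $\tau\le1$ and equals $1$ for $\tau\ge2$. Let $K_0$ be the corresponding function \eqref{eq:K}. It is entire, since $x_a=\rho e^{\xi_a}$ and $v=\rho^{3/2}e^{(\xi_1+\xi_2+\xi_3)/2}$.

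Take $(\xi,\eta)$ in a bounded complex set and $\tau$ large. Then $|x_a|\asymp\tau^{4/3}$ and $|v|\asymp\tau^2$. The connection $c=\nabla S+\eta/x$ satisfies
\begin{equation}
x_ac_a=y+\delta_a,\qquad y=\frac{2v}{3\tau}=O(\tau),\qquad\delta_a=x_a\partial_aS_1+\eta_a=O(\tau^{1/3}).
\end{equation}
In particular $c_a=O(\tau^{-1/3})$. Expanding \eqref{eq:symbol} to fourth order in $c$ gives
\begin{equation}
vD=3y^2+2y\sum_a\delta_a+\kappa y^4\sum_ax_a^{-2}+O(\tau^{2/3}).
\end{equation}
The remainder contains the terms $\delta_a\delta_b$, the quartic terms with at least one factor $\delta_a$, and the terms of order six and higher. As $S_1$ is homogeneous of degree $5/2$ in $x$, we get
\begin{equation}
D=\frac{S_0}\tau+\frac4{3\tau}\Bigl(\frac52S_1+\sum_a\eta_a\Bigr)-\frac{S_1}{3\tau}+O(\tau^{-4/3}).
\end{equation}
On the other hand, $\partial_\tau S=-(S_0+3S_1)/\tau$. The terms $S_0$ and $S_1$ therefore cancel in $K_0$, and by \eqref{eq:asym} the terms $\eta_a$ cancel up to $O(\tau^{-5/3})$. Hence $K_0=O(\br\tau^{-4/3})$. Cauchy's estimates give the same bound for its derivatives.

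In the coordinates defined by $W_0$, the effective trajectory is $\xi=0$, $\eta_a=\bar\eta(\tau)$. For $\tau\ge2$, the second relation in \eqref{eq:asym} shows that
\begin{equation}
\bar\eta=\rho\Bigl[\bar c-\frac{2\sqrt\rho}{3\tau}+5\kappa\Bigl(\frac{2\sqrt\rho}{3\tau}\Bigr)^3\Bigr]=O(\rho\bar c^4)=O(1).
\end{equation}
By Hamilton's equations, $\dot{\bar\eta}=O(\br\tau^{-4/3})$. Now set $W=W_0+\bar\eta\sum_a\xi_a+w(\tau)$, where $w(0)=3c_0$ and $\dot w=-K_0$ evaluated on the trajectory. Then
\begin{equation}
K(\tau,\xi,\eta)=K_0\bigl(\tau,\xi,\eta+\bar\eta(1,1,1)\bigr)+\dot{\bar\eta}\sum_a\xi_a+\dot w
\end{equation}
obeys the same bounds as $K_0$. The trajectory has been moved to the origin, which together with the choice of $w$ gives (i). The bound on $\partial_x^mW$ follows from $W=O(\br\tau)$ and Cauchy's estimates.
\end{proof}

\subsection{The wave packet}

Let the $3\times3$ matrices $Q$ and $P$ solve the linearized equations at the origin,
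\begin{equation}
\dot Q=K_{\eta\xi}Q+K_{\eta\eta}P,\qquad\dot P=-K_{\xi\xi}Q-K_{\xi\eta}P,
\label{eq:QP}
\end{equation}
with $Q(0)=(\re\lambda)^{-1/2}$ and $P(0)=(c_0-i\lambda)Q(0)$. By permutation symmetry, all these matrices are combinations of the projection $\Pi_\parallel$ onto $(1,1,1)$ and its complement $\Pi_\perp$. We write
\begin{equation}
Q=q_\parallel\Pi_\parallel+q_\perp\Pi_\perp.
\end{equation}
In the original variables, $q_\parallel$ and $q_\perp$ are the components $\delta\ln p$ of the isotropic and the traceless solution of the linearized effective equations with the initial data
\begin{equation}
(\delta\ln p,\ \delta c)=(1,\,-i\lambda)/\sqrt{\re\lambda}.
\label{eq:init}
\end{equation}
This description defines them also for negative times.

The coefficients in \eqref{eq:QP} are integrable by Lemma~\ref{lem:K}, so $Q$ and $P$ are bounded and converge as $\tau\to\infty$. The conserved relation $Q^\dagger P-P^\dagger Q=-2i$ implies $\|Q^{-1}\|\le\|P\|$. Thus the symmetric matrix $Z=PQ^{-1}$ is bounded, and
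\begin{equation}
\im Z=-(QQ^\dagger)^{-1}\le-2\gamma
\label{eq:ImZ}
\end{equation}
for some constant $\gamma>0$.

Choose a real smooth function $\chi(\xi)$ which is supported in $|\xi|<1$ and equals $1$ near the origin. The wave packet is
\begin{equation}
\phi=Ae^{-i\Phi/h},\qquad A=\frac{(h/\pi)^{3/4}\,\chi(\xi)}{v(x)\sqrt{\det Q}},\qquad\Phi=W+\frac12\,\xi\cdot Z\xi,
\label{eq:phi}
\end{equation}
evaluated at $x=hj$, with the square root continued from its positive initial value. For $\tau<0$ and for the remaining values of $c_0$, it is defined by the two symmetries above.

Sums over the spins are Riemann sums in the variable $z=\xi/\sqrt h$. On $|\xi|\le2$, the cell belonging to $j$ has diameter $O(\sqrt h)$ and volume $h^{-3/2}(j_1j_2j_3)^{-1}(1+O(h))$, uniformly in $\tau$. Writing $A_*=h^{3/4}\rho^{-3/2}$, we therefore have
\begin{equation}
\bigl\|A_*|\xi|^me^{-\gamma|\xi|^2/h}\,1_{|\xi|\le2}\bigr\|\le C_mh^{m/2}.
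\label{eq:sum1}
\end{equation}
Similarly, if $G$ is locally Lipschitz and $G$ and its gradient are polynomially bounded, then
\begin{equation}
\sum_j|\phi(j)|^2G(z)=\int G\,d\mu_\tau+O(\sqrt h),
\label{eq:sum2}
\end{equation}
where $\mu_\tau$ is the centered Gaussian probability measure with covariance $QQ^\dagger/2$.

\section{Results}
\label{sec:results}

\subsection{Agreement with the effective dynamics}

We denote the dispersion of an observable in the state $\psi(T)$ by $\Delta O$.

\begin{theorem}
\label{thm:main}
Consider the Euclidean or the Lorentzian model, and let $f(c_0)\ne0$. Evolve the state \eqref{eq:psi0} with $\hat D$, or with any other admissible operator. For all sufficiently large $j_0$ and \emph{all} $T\in\mathbb R$, the following hold with constants independent of $j_0$ and $T$.
\begin{enumerate}
\item[(a)] $\|\psi(T)-\phi(T)\|\le Cj_0^{-1/2}$.
\item[(b)] Let $\hat O$ be $\hat c_a$, $\hat s_a$ or $G(\hat v/v_{\rm eff})$, where $G$ is a fixed bounded real $C^2$ function. Let $O_{\rm eff}$ be respectively $\cos\bar c$, $\sin\bar c$ or $G(1)$. Then
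\begin{equation}
|\br{\hat O}-O_{\rm eff}|\le Cj_0^{-1},\qquad\Delta O\le Cj_0^{-1/2}.
\label{eq:obs}
\end{equation}
\item[(c)] The joint distribution of $\sqrt{j_0}\ln(\hat p_a/p_{\rm eff})$ agrees with $\mu_\tau$ up to $Cj_0^{-1/2}$, when tested against functions with supremum norm and Lipschitz constant at most $1$. The covariance of $\mu_\tau$ is bounded above and below, and has limits as $T\to\pm\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We estimate the residual $r=\partial_\tau\phi-ih^{-1/2}\hat D\phi$. For small $h$ it is supported in $|\xi|\le2$. In this region
\begin{equation}
\partial_x^m\Phi=O(\rho^{1-m})\ \ (m\ge1),\qquad\partial_x^mA=O(A_*\rho^{-m}),\qquad\partial_x^md_k=O(\rho^{1/2-m}).
\end{equation}
By \eqref{eq:adm}, the entries of $h^{1/2}\hat D$ are $d_k(x+hk/2)+O(h^2\rho^{-3/2})$. Taylor's formula gives
\begin{equation}
e^{-i[\Phi(x+hk)-\Phi(x)]/h}=e^{-ik\cdot\nabla\Phi}\Bigl(1-\frac{ih}2\,k\cdot\Phi''k+O(h^2\rho^{-2})\Bigr).
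\end{equation}
Expanding $A(x+hk)$ and $d_k(x+hk/2)$ in the same way and summing over $k$, we find
\begin{equation}
e^{i\Phi/h}\,h^{1/2}\hat D\phi=D(x,\nabla\Phi)A+ih\Bigl(V\cdot\nabla A+\frac12A\operatorname{div}V\Bigr)+O(h^2\rho^{-3/2}A_*),
\label{eq:wkb}
\end{equation}
where $V(x)=\partial_cD(x,\nabla\Phi(x))$. Therefore
\begin{equation}
e^{i\Phi/h}r=-\frac ih\bigl[\partial_\tau\Phi+D(x,\nabla\Phi)\bigr]A+\Bigl[\partial_\tau A+V\cdot\nabla A+\frac12A\operatorname{div}V\Bigr]+O(h\rho^{-3/2}A_*).
\label{eq:res}
\end{equation}

By \eqref{eq:K}, the first bracket equals $\frac12\xi\cdot\dot Z\xi+K(\tau,\xi,Z\xi)$. Equations \eqref{eq:QP} imply
\begin{equation}
\dot Z+K_{\xi\xi}+K_{\xi\eta}Z+ZK_{\eta\xi}+ZK_{\eta\eta}Z=0,
\end{equation}
so the terms quadratic in $\xi$ cancel. By Lemma~\ref{lem:K}, the bracket is $O(\br\tau^{-4/3}|\xi|^3)$.

For the second bracket, put $U_a=V_a/x_a-\dot\rho/\rho=(\partial_{\eta_a}K)(\tau,\xi,Z\xi)$. Inserting $A$ from \eqref{eq:phi} turns the bracket into
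\begin{equation}
\frac{(h/\pi)^{3/4}}{v\sqrt{\det Q}}\Bigl[U\cdot\nabla_\xi\chi+\frac\chi2\Bigl(\operatorname{div}_\xi U-\frac d{d\tau}\ln\det Q\Bigr)\Bigr].
\end{equation}
At $\xi=0$ we have $U=0$ and $\operatorname{div}_\xi U=\operatorname{tr}(K_{\eta\xi}+K_{\eta\eta}Z)=\operatorname{tr}(\dot QQ^{-1})$. Hence this term is $O(A_*\br\tau^{-4/3}|\xi|)$.

Since $\rho^{-3/2}\asymp\br\tau^{-2}$, the bounds \eqref{eq:ImZ} and \eqref{eq:sum1} now yield
\begin{equation}
\|r(\tau)\|\le Ch^{1/2}\br\tau^{-4/3}.
\label{eq:r}
\end{equation}

Next consider the initial time. On $|\xi|\le1$, the exponent in \eqref{eq:psi0} is $-i\Phi(0,x)/h+O(|\xi|^3/h)$, and the real parts of both exponents are bounded above by a negative multiple of $|\xi|^2/h$. The prefactors agree up to a positive constant and a factor $1+O(|\xi|+h)$. Outside any fixed neighborhood of $\xi=0$, both states are exponentially small in $j_0$. Thus $\phi(0)$ is within $Ch^{1/2}$ of a positive multiple of $\psi_0$. By \eqref{eq:sum2} the multiple is $1+O(h^{1/2})$.

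As $\phi(\tau)\in\Hf$, Duhamel's formula applies to the error $\omega=\psi-\phi$ and gives
\begin{equation}
\|\omega(\tau)\|\le\|\omega(0)\|+\int_0^\infty\|r(\tau')\|\,d\tau'\le Ch^{1/2}.
\end{equation}
This proves (a). Part (c) follows from (a), \eqref{eq:sum2} and the properties of $Q$.

For (b), put $\hat O'=\hat O-O_{\rm eff}$. A shift $j\to j\mp e_a$ multiplies $\phi$ by $e^{\pm i\partial_a\Phi}$, up to a term $O(hA_*)e^{-i\Phi/h}$, and $\partial_a\Phi=\bar c$ at $\xi=0$. So for each of the observables,
\begin{equation}
\hat O'\phi=(\ell\cdot\xi)\phi+O\bigl(A_*(h+|\xi|^2)\bigr)e^{-i\Phi/h}
\end{equation}
with a bounded vector $\ell(\tau)$. Since $\mu_\tau$ is centered, \eqref{eq:sum1} and \eqref{eq:sum2} give $\|\hat O'\phi\|\le Ch^{1/2}$ and $|\br{\phi,\hat O'\phi}|\le Ch$. Boundedness of $\hat O'$ gives
\begin{equation}
\|\hat O'\omega\|\le Ch^{1/2}.
\label{eq:need}
\end{equation}
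Hence $\Delta O\le\|\hat O'\psi\|\le Ch^{1/2}$, and
$\br{\psi,\hat O'\psi}=\br{\phi,\hat O'\phi}+2\re\br{\omega,\hat O'\phi}+\br{\omega,\hat O'\omega}=O(h)$.
\end{proof}

The theorem also applies to the truncated dynamics of \cite{M26}, as long as $j_{\max}\ge(1+\delta)p_{\rm eff}$ along the trajectory for a fixed $\delta>0$. Indeed, the support of $\chi$ can be chosen so small that $\Pi\hat D\Pi\phi=\hat D\phi$. If $j_{\max}/j_0$ is bounded, then so is $\hat v/v_{\rm eff}$, and \eqref{eq:obs} holds for the volume itself in both models.

\subsection{The volume in the Euclidean model}

Without a cutoff, a small error in norm could still dominate the expectation value of the volume. In the Euclidean model this can be excluded by using the factorized form of the Hamiltonian. The factorization is familiar from Bianchi I loop quantum cosmology \cite{MMP}.

\begin{theorem}
\label{thm:vol}
Let $g=0$ and $\sin c_0\ne0$, and evolve the state \eqref{eq:psi0} with $\hat D$. For all sufficiently large $j_0$ and all $T\in\mathbb R$,
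\begin{equation}
\Bigl|\frac{\br{\hat v}}{v_{\rm eff}}-1\Bigr|\le\frac C{j_0},\qquad\frac{\Delta v}{v_{\rm eff}}\le\frac C{\sqrt{j_0}}.
\end{equation}
\end{theorem}

\begin{proof}
Boundedness of the observable was used above only in \eqref{eq:need}. It therefore suffices to show that $\|\hat v\omega\|\le Cj_0^{-1/2}v_{\rm eff}$.

The evolution preserves rapidly decreasing wave functions. To see this, let $w=\min(n,R)^m$. The entries of $\hat D$ are $O(n)$, so $\|[w,\hat D]\psi\|\le C_m\|w\psi\|$ uniformly in $R$. Gronwall's inequality and the limit $R\to\infty$ bound every moment of $n$. Thus, for the operators $\hat O$ used below, Duhamel's formula gives
\begin{equation}
\|\hat O\omega(\tau)\|\le\|\hat O\omega(0)\|+\int_0^\tau\Bigl(j_0^{1/2}\|[\hat O,\hat D]\omega\|+\|\hat Or\|\Bigr)d\tau'.
\label{eq:duh}
\end{equation}
The initial error has norm $O(j_0^{-1/2})$ and is exponentially small, with all its moments, outside $|\xi|\le1$.

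We first bound $\hat D\omega$. For bounded complex $\xi$ we have $\nabla\Phi=O(\br\tau^{-1/3})$. Hence $D(x,\nabla\Phi)$ is uniformly bounded, and by Cauchy's estimates it equals $3\varepsilon+O(|\xi|)$. With $E=3\varepsilon\sqrt{j_0}$, equation \eqref{eq:wkb} gives $\|(\hat D-E)\phi\|\le C$. It follows that $\|(\hat D-E)\psi_0\|\le C$, and this norm is conserved. Consequently
\begin{equation}
\|\hat D\omega\|\le\|(\hat D-E)\psi\|+\|(\hat D-E)\phi\|+E\|\omega\|\le C.
\label{eq:Dw}
\end{equation}

In terms of the commuting operators $\hat\Theta_a=\hat p_a^{1/2}\hat s_a\hat p_a^{1/2}$, we have $\hat D=\hat v^{-1/2}\sum_{a<b}\hat\Theta_a\hat\Theta_b\,\hat v^{-1/2}$. Define
\begin{equation}
\hat\Lambda_a=\hat v^{1/2}\hat\Theta_a\hat v^{-1/2}=\hat p_a^{3/4}\hat s_a\hat p_a^{1/4},\qquad\hat R_a=\hat\Lambda_a-\hat\Lambda_a^\dagger.
\end{equation}
The operators $\hat R_a$ have bounded entries and are therefore bounded. Using $\hat D\hat\Lambda_a=\hat\Lambda_a^\dagger\hat D$, we obtain the exact identities
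\begin{equation}
[\hat\Lambda_a,\hat D]=\hat R_a\hat D,\qquad
[\hat v,\hat D]=\sum_{a<b}\bigl(\hat\Lambda_a\hat\Lambda_b-\hat\Lambda_a^\dagger\hat\Lambda_b^\dagger\bigr)=\sum_{a<b}\bigl(\hat R_a\hat\Lambda_b+\hat R_b\hat\Lambda_a^\dagger\bigr).
\end{equation}
The residual is supported on spins of order $j_0\br\tau^{4/3}$. By \eqref{eq:r}, $\|\hat\Lambda_ar\|\le Cj_0^{1/2}$ and $\|\hat vr\|\le Cj_0\br\tau^{2/3}$. Applying \eqref{eq:duh} to $\hat\Lambda_a$ and using \eqref{eq:Dw} gives $\|\hat\Lambda_a\omega\|\le Cj_0^{1/2}\br\tau$. Applying it then to $\hat v$ gives $\|\hat v\omega\|\le Cj_0\br\tau^2$. This is the required bound, since $v_{\rm eff}\asymp j_0^{3/2}\br\tau^2$.
\end{proof}

\subsection{Fluctuations across the bounce}

Because Theorem~\ref{thm:main} is uniform in time, the limits of $q_\parallel$ and $q_\perp$ describe the quantum state in the far past and future at a fixed large $j_0$.

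The isotropic mode determines the relative fluctuation of the volume. For general initial data, \eqref{eq:traj} holds with $\varepsilon=\sqrt{\rho(0)}f(c_0)$. Varying it at fixed $\tau$ gives
\begin{equation}
\delta\ln\rho=\Bigl(2-\frac{\tau\dot\rho}\rho\Bigr)\delta\ln\varepsilon-\frac{2\dot\rho}\rho\,\frac{\delta c_0}{f(c_0)}\ \longrightarrow\ \frac23\,\delta\ln\varepsilon\qquad(\tau\to\pm\infty).
\end{equation}
Hence $q_\parallel(+\infty)=q_\parallel(-\infty)$ in both models. This is the analogue of cosmic recall in isotropic loop quantum cosmology \cite{CS,KP}.

The anisotropies behave differently. According to Theorem~\ref{thm:main}(c), the variable $\ln(\hat p_1/\hat p_2)/\sqrt2$ is approximately Gaussian, with the width
\begin{equation}
\sigma=|q_\perp|/\sqrt{2j_0}.
\end{equation}
We denote the limits of $\sigma$ as $T\to\pm\infty$ by $\sigma_\pm$.

\begin{theorem}
\label{thm:fl}
Let $g=0$ and $0<c_0<\pi$. Let $F$ be the solution of $F''=2F$ with
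\begin{equation}
F(c_0)=\frac{\sin^2c_0-i\lambda\sin c_0\cos c_0}{3\sqrt{\re\lambda}\,\sin^4c_0},\qquad
F'(c_0)=\frac{\sin c_0\cos c_0-i\lambda(1+2\sin^2c_0)}{3\sqrt{\re\lambda}\,\sin^4c_0}.
\label{eq:F0}
\end{equation}
Then at all times
\begin{equation}
q_\perp=(1+2\sin^2\bar c)\,F(\bar c)-\sin\bar c\cos\bar c\,F'(\bar c).
\label{eq:qperp}
\end{equation}
If $j_b=j_0\sin^4c_0$ is the effective spin at the bounce, then
\begin{equation}
\sigma_+\sigma_-\ge\frac{\sinh(\sqrt2\,\pi)}{6\sqrt2\,j_b}\approx\frac{5.0}{j_b}.
\label{eq:unc}
\end{equation}
For every $c_0$, equality is attained at some $\lambda$.
\end{theorem}

\begin{proof}
For $g=0$ the effective equations are
\begin{equation}
\frac{\dot x_a}{x_a}=\frac{\cos c_a}v\sum_{b\ne a}x_b\sin c_b,\qquad
\dot c_a=-\frac{\sin c_a}v\sum_{b\ne a}x_b\sin c_b+\frac D{2x_a}.
\end{equation}
Consider a traceless perturbation with the amplitudes $\xi=\delta\ln x$ and $\zeta=\delta c$. It leaves $v$ and $D$ unchanged to first order, and it changes the sum by $-\rho(\xi\sin\bar c+\zeta\cos\bar c)$. We divide the linearized equations by $\dot{\bar c}=-\sin^2\bar c/(2\sqrt\rho)$. Writing $c$ for $\bar c$ and a prime for $d/dc$, we obtain
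\begin{equation}
\xi'=2\xi\cot c+(4+2\cot^2c)\,\zeta,\qquad\zeta'=\xi+2\zeta\cot c.
\label{eq:lin}
\end{equation}
These equations are solved by
\begin{equation}
\begin{pmatrix}\xi\\\zeta\end{pmatrix}=\begin{pmatrix}1+2\sin^2c&-\sin c\cos c\\-\sin c\cos c&\sin^2c\end{pmatrix}\begin{pmatrix}F\\F'\end{pmatrix},\qquad F''=2F.
\label{eq:sol}
\end{equation}
Indeed, both sides of the first equation equal $2F\sin c\cos c+4F'\sin^2c$, and both sides of the second equal $(3\sin^2c-\cos^2c)F+F'\sin c\cos c$. The matrix has determinant $3\sin^4c$. Inverting it on the data \eqref{eq:init} gives \eqref{eq:F0}, which proves \eqref{eq:qperp}.

In particular, $q_\perp(+\infty)=F(0)$ and $q_\perp(-\infty)=F(\pi)$. The Wronskian $\im(\bar FF')$ is constant and equals $-1/(3\sin^4c_0)$. Since $F(\pi)=F(0)\cosh(\sqrt2\pi)+F'(0)\sinh(\sqrt2\pi)/\sqrt2$, we have
\begin{equation}
|F(0)|\,|F(\pi)|\ge\bigl|\im\bigl(\overline{F(0)}F(\pi)\bigr)\bigr|=\frac{\sinh(\sqrt2\,\pi)}{3\sqrt2\,\sin^4c_0},
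\end{equation}
which is \eqref{eq:unc}. For equality, choose $F(0)$ real and $F(\pi)$ imaginary, with the required value of the Wronskian. Then \eqref{eq:sol} gives $\im(\bar\xi\zeta)=-1$ at $c_0$. Up to a phase, these are the data \eqref{eq:init} with $\lambda=i\zeta/\xi$, and $\re\lambda=1/|\xi|^2>0$.
\end{proof}

Thus no choice of squeezing makes the anisotropy narrower than about $2.2/\sqrt{j_b}$ on both sides of the bounce.

Formula \eqref{eq:qperp} can be evaluated for the two Euclidean bounces shown in \cite{M26}, which have $\lambda=1/2$ (recall that $c_0$ matters only modulo $\pi$). For the well-behaved state, with $j_0=150$ and $c_0=-1.2$, the width at the bounce is $\sigma\approx0.14$. For the state which deviates early, with $j_0=100$ and $c_0=-1$, the width grows from $0.1$ to about $0.33$ at the bounce and to $\sigma_+\approx1.0$. Our asymptotic estimates do not certify these values at $j_0=100$. They do show that the second state cannot be regarded as narrow once it has passed the bounce.

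\section{Remark on other choices of the Hamiltonian}
\label{sec:remark}

For diagonal variables, Thiemann's regularization of the inverse volume \cite{QSD} takes the form of a replacement such as
\begin{equation}
\hat p_a^{-1/2}\ \longrightarrow\ 2\Bigl(\sqrt{\hat p_a+1/2}-\sqrt{\hat p_a-1/2}\Bigr)
\label{eq:Th}
\end{equation}
(see e.g.\ \cite{Boj}). The right-hand side is $\hat p_a^{-1/2}(1+O(\hat p_a^{-2}))$. If this replacement is made in $\hat X_a$ and $\hat Y_a$, the condition \eqref{eq:adm} is preserved. The resulting operator is real and symmetric, so it has self-adjoint extensions, and each of them is admissible. By Theorem~\ref{thm:main}(a), \emph{the states evolved with the two regularizations differ by $O(j_0^{-1/2})$ in norm at all times}. In particular, they have the same anisotropic widths at leading order.

The growth of these widths is instead a property of the classical function $D$. To see this, consider the two families of toy Hamiltonians studied in \cite{M26}. They correspond to
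\begin{equation}
D=\frac12\sum_{\pi\in S_3}\prod_a p_{\pi(a)}^{\alpha_a}\sin^{m_a}c_{\pi(a)},\qquad\alpha_1+\alpha_2+\alpha_3=\frac12,
\end{equation}
with $m=(1,1,0)$ or $m=(2,0,0)$, and they all have the same isotropic trajectory. On a bounded interval of $\tau$, the proof of Theorem~\ref{thm:main} applies to them with $W_0=0$, for any self-adjoint extension. Their fluctuations are therefore again given by the linearized equations.

Regard $D$ as a function of $u_a=\ln p_a$ and $l_a=\ln\sin c_a$. On isotropic data, $\partial D/\partial u_a=D/6$ and $\partial D/\partial l_a=2D/3$. Averaging over the permutations shows that the traceless parts of the $uu$, $ul$ and $ll$ Hessians are $D/2$ times $|\Pi_\perp\alpha|^2$, $\alpha\cdot\Pi_\perp m$ and $|\Pi_\perp m|^2$. We linearize $\dot u_a=p_a^{-1}\cot c_a\,\partial D/\partial l_a$ and $\dot c_a=-p_a^{-1}\partial D/\partial u_a$, and use $c$ as the time variable. The result is
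\begin{equation}
\xi'=(4-b)\,\xi\cot c+\bigl[4+(8-3|m|^2)\cot^2c\bigr]\zeta,\qquad\zeta'=\nu\xi+b\,\zeta\cot c,
\end{equation}
where $b=3\alpha\cdot m-1$ and $\nu=3|\alpha|^2-5/4$. At the bounce this reduces to $\xi'=4\zeta$ and $\zeta'=\nu\xi$. The linearized flow is therefore hyperbolic at the bounce, with the rate $2\sqrt\nu$, precisely when
\begin{equation}
\alpha_1^2+\alpha_2^2+\alpha_3^2>\frac5{12}.
\label{eq:crit}
\end{equation}
Although this criterion is local, it separates the five examples displayed in \cite{M26}:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccl}
$\alpha$&$\nu$&Behavior reported in \cite{M26}\\\hline
$(\frac16,\frac16,\frac16)$&$-1$&follows the effective trajectory\\
$(0,0,\frac12)$&$-\frac12$&follows the effective trajectory\\
$(\frac12,\frac12,-\frac12)$&$1$&deviates (Euclidean model)\\
$(-\frac14,-\frac14,1)$&$\frac{17}8$&deviates\\
$(\frac32,-\frac12,-\frac12)$&$7$&deviates
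\end{tabular}
\end{center}
Non-negative exponents give $|\alpha|^2\le1/4$, well below the threshold. This agrees with the observation in \cite{M26} that a slightly negative exponent is still harmless.

The Lorentzian bounce is more strongly hyperbolic. At $c=\pi$, only the curvature term contributes to $D=12g\sqrt p$ and to its derivatives with respect to the fluxes. This term has the exponents $(\frac32,-\frac12,-\frac12)$. The mixed derivatives vanish, and the traceless Hessian in $c$ is $-(1+4g)\sqrt p$. Hence $\xi'=(2+1/(2g))\zeta$ and $\zeta'=7\xi$. For $\beta=1$ the rate is about $3.8$, compared with $2$ in the Euclidean model. This is a plausible reason why the Lorentzian computations of \cite{M26} reached the cutoff so quickly.

\section{Conclusions}
\label{sec:concl}

We have shown that the one-vertex model has a unique unitary dynamics without a cutoff, and that its expanding and contracting coherent states follow the effective dynamics at all times. This extends the numerical findings of \cite{M26} to the entire history of the universe. It also establishes the Lorentzian bounce, and shows that the proposed effective Hamiltonian does govern the dynamics of the operator \eqref{eq:D} at large spins.

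The errors are uniform in time, but the fluctuations can be amplified by a large factor. The relative fluctuation of the volume is the same in the far past and future, whereas the Euclidean anisotropies are subject to the bound \eqref{eq:unc}. Their amplification is independent of $j_0$ and is unaffected by the replacement \eqref{eq:Th}. It therefore gives no reason to prefer one of these two regularizations of the inverse volume over the other.

Some questions remain open. We have not computed the constants in the error estimates, and static initial data are excluded. In the Lorentzian model without a cutoff, we control the probability distribution of the volume but not its unbounded moments. Finally, all our results concern the reduced operator \eqref{eq:D} and its admissible variants. Whether the same dynamics follows from full loop quantum gravity is a separate question.

\end{document}
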